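\documentclass[12pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Dom{\operatorname{Dom}}
\newcommand\jb[1]{\langle #1\rangle}

\begin{document}

\title[The Riesz transform on a weighted line]
{The Riesz transform on a weighted line without Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hassell and Sikora which
determines, for every real $d>1$, the range of $L^p$ boundedness of the
Riesz transform on the line with measure $(1+|x|)^{d-1}dx$. The resolvent
kernel is never computed; we estimate it using the monotonicity of its
flux. A single identity then shows that, after conjugation by a power of
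$1+|x|$, the Riesz transform is the Hilbert transform plus an operator of
Hardy type. One family of test functions gives the upper threshold for
all $d$.
\end{abstract}

\maketitle

\section{Introduction}

By a direct comparison with the Hilbert transform, we find the $L^p$
spaces on which the Riesz transform of a weighted line is bounded. The
result is the main theorem of Hassell and Sikora \cite{HS}, and our
contribution is the proof. Fix a real number $d>1$ and put
$$
\jb{x}=1+|x|,\qquad w(x)=\jb{x}^{d-1},\qquad d\mu=w\,dx .
$$
Let $\nabla u=u'$, and let $L=\nabla^*\nabla$ act on $L^2(\R,\mu)$.

\begin{theorem}[{\cite[Theorem 1.1]{HS}}]\label{main}
Let $1\le p\le\infty$. The operator $R=\nabla L^{-1/2}$ is bounded on
$L^p(\mu)$ in the following cases and in no others:
\begin{enumerate}
\item[(i)] $d>2$ and $1<p<d$;
\item[(ii)] $d=2$ and $1<p\le2$;
\item[(iii)] $1<d<2$ and $1<p<d/(d-1)$.
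\end{enumerate}
\end{theorem}

For integer $d$ this is a model for radial functions on a manifold with
two Euclidean ends, as studied in \cite{CCH}. The proof in \cite{HS}
expresses the resolvent through modified Bessel functions and lists their
asymptotics for $d>2$, $d=2$ and $d<2$. A scale invariant operator on the
half line is treated first, as a singular integral. The rest of the kernel
is then estimated from above and below, region by region, with logarithmic
corrections when $d=2$. The extensions to ends of unequal dimension by Nix
\cite{Ni} and He \cite{He1} follow the same scheme.

The proof below needs no special functions, no auxiliary operator on the
half line and no lower bound for the kernel of $R$. It has three steps.
\begin{itemize}
\item Monotonicity gives one pointwise bound for the resolvent kernel and
its derivative (Lemma~\ref{bound}). It contains an exponent $s$, which can
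be $d-1$ or any number between $1$ and $d-1$ if $d>2$.
\item That bound and one identity reduce $R$ to the Hilbert transform
whenever $s<d/p<s+1$ (Proposition~\ref{compare}). These intervals fill the
whole range of the theorem, apart from the trivial point $d=p=2$.
\item Cutting off the harmonic function $h(x)=\int_0^x dz/w(z)$ shows that
$R$ is unbounded on $L^p$ if $h(N)N^{d/p-1}$ stays bounded as
$N\to\infty$. This gives all three upper thresholds, with their endpoints.
\end{itemize}
The only result of harmonic analysis that we quote is the theorem of
M.~Riesz \cite{Ri} that the Hilbert transform is bounded on $L^p(\R,dx)$
for $1<p<\infty$.

Parts of Theorem~\ref{main} also fall under general theorems, none of
which is used here. For $1<p\le2$ there is the work of Coulhon and Duong
\cite{CD}, and now the theorem of Chen, Jiang, Li and Li \cite{CJLL}, which
requires no geometric hypothesis. For $p>2$ there is the criterion of
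\cite{CJKS}, but it assumes a Poincar\'e inequality which fails on our line
when $d\ge2$. On complete manifolds, He \cite{He2} reduces the Riesz
estimate to a fractional Hardy inequality by a local theory of singular
integrals.

Several of our ingredients have appeared before. As in \cite{HS}, we write
$R$ as an integral of resolvents and regard homogeneous kernels as
multiplicative convolutions. Comparing a Riesz kernel with the Hilbert
kernel up to terms of Hardy type goes back, for the Bessel operator, to
Muckenhoupt and Stein \cite{MS}. Harmonic functions are a known obstruction
to boundedness \cite{CCH}, and cutting them off to exhibit it is an idea
found in the work of Carron \cite{Ca}. What we have not found elsewhere is
the combination of Lemma~\ref{bound} with identity \eqref{identity}, which
replaces all explicit computation.

\section{The operator and its resolvent kernel}

All functions are real valued. The constants $C,c>0$ may depend on $d$, $p$
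and the other exponents, but never on $\lambda$, on $N$, or on the points
and functions involved.

\subsection{The operator $L$}
Let $H^1(\mu)$ be the space of locally absolutely continuous $u$ with
$u,u'\in L^2(\mu)$. Since $w\ge1$, such functions tend to $0$ at infinity,
and point evaluations are continuous on $H^1(\mu)$. The operator
$Lu=-w^{-1}(wu')'$ is the self-adjoint operator of the form
$\int u'v'\,d\mu$ on $H^1(\mu)$. It is injective, so $RL^{1/2}u=u'$ defines
an isometry $R$ of $L^2(\mu)$. Boundedness on $L^p(\mu)$ means that
$\|Rf\|_p\le C\|f\|_p$ for $f\in L^2(\mu)\cap L^p(\mu)$. By the spectral
theorem, for $f\in L^2(\mu)$ and $u\in\Dom L$,
\begin{equation}\label{spectral}
Rf=\frac2\pi\int_0^\infty\nabla(L+\lambda^2)^{-1}f\,d\lambda,\qquad
L^{1/2}u=\frac2\pi\int_0^\infty L(L+\lambda^2)^{-1}u\,d\lambda ,
\end{equation}
where $\int_0^\infty$ is the limit of $\int_{1/n}^n$ in $L^2(\mu)$.

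\subsection{Monotonicity properties}
For $\lambda>0$ and $y\in\R$, let $g=G_\lambda(\cdot,y)$ be the element of
$H^1(\mu)$ such that
\begin{equation}\label{green}
\int(g'\phi'+\lambda^2g\phi)\,d\mu=\phi(y)
\quad\text{for all }\phi\in H^1(\mu).
\end{equation}
Taking for $\phi$ in turn $G_\lambda(\cdot,x)$, $(L+\lambda^2)^{-1}f$ and
$\min(g,0)$, we see that $G_\lambda$ is symmetric, that it is the kernel of
$(L+\lambda^2)^{-1}$ with respect to $\mu$, and that it is nonnegative. We
call $J=w|g'|$ the flux. On either side of $y$, a dot denotes the
derivative in the direction pointing away from $y$.

\begin{lemma}\label{mono}
We have
\begin{equation}\label{system}
\dot g=-J/w,\qquad \dot J=-\lambda^2wg,\qquad J(y-)+J(y+)=1 .
\end{equation}
Moreover, for all $z\ne y$,
\begin{equation}\label{size}
J(z)\le1,\qquad \lambda\max\big(w(z),w(y)\big)\,g(z)\le1 ,
\end{equation}
and $\lambda^2(L+\lambda^2)^{-1}$ is a contraction on $L^q(\mu)$ for
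$1\le q\le\infty$.
\end{lemma}

\begin{proof}
Equation \eqref{green} says that $(wg')'=\lambda^2wg-\delta_y$. Hence
$w\dot g$ is nondecreasing as one moves away from $y$. If it were positive
somewhere, $g$ could not tend to $0$. So $w\dot g=-J$, and \eqref{system}
follows. In particular $g$ and $J$ are nonincreasing away from $y$,
$J\le1$, and $\lambda^2\int g\,d\mu\le1$. The last inequality and Schur's
test give the contraction property.

Take $\phi=g$ in \eqref{green}. If $y\ge0$ then $w\ge w(y)$ on
$[y,\infty)$, so
$$
g(y)\ge w(y)\int_y^\infty2\lambda g|g'|\,dz=\lambda w(y)g(y)^2 .
$$
Thus $\lambda w(y)G_\lambda(y,y)\le1$, and by reflection this holds for
every $y$. Finally, $G_\lambda(z,y)$ is at most $G_\lambda(y,y)$ and, by
symmetry, at most $G_\lambda(z,z)$. This proves \eqref{size}.
\end{proof}

\subsection{The pointwise bound}
Call a number $s$ \emph{admissible} if $s=d-1$ or $1<s<d-1$. The second
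possibility occurs only for $d>2$.

\begin{lemma}\label{bound}
If $s$ is admissible, then for all $\lambda>0$ and $x\ne y$
\begin{equation}\label{key}
\big(|\partial_xG_\lambda(x,y)|+\lambda G_\lambda(x,y)\big)\,w(y)
\le C\Big(\frac{\jb{y}}{\jb{x}}\Big)^{s}e^{-c\lambda|x-y|}.
\end{equation}
\end{lemma}

\begin{proof}
Put $W=\max(w(x),w(y))$ and consider $\Phi=J+\lambda Wg$ on the segment
from $y$ to $x$. There $w\le W$, so \eqref{system} gives
$$
-\dot\Phi=\lambda\Big(\frac Ww\,J+\frac wW\,\lambda Wg\Big)
\ge\lambda\,\frac wW\,\Phi\ge0 .
$$
Let $I$ be the quarter of the segment adjacent to an endpoint of largest
modulus. Since $|x-y|\le2\max(\jb{x},\jb{y})$, we have $w\ge2^{1-d}W$ on
$I$. Therefore $\Phi\le C$ on $I$ by \eqref{size}, and across $I$ the
function $\Phi$ drops by at least the factor $e^{-c\lambda|x-y|}$. Hence
$\Phi(x)\le Ce^{-c\lambda|x-y|}$. The left side of \eqref{key} is at most
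$\Phi(x)w(y)/w(x)$, which proves the case $s=d-1$.

Now let $1<s<d-1$. For $|x|\ge|y|$ the claim is weaker than the one just
proved, so by reflection we may assume $|x|<y$. As $J\ge J(x)$ on
$(|x|,y)$ and $J\le1$ everywhere,
$$
J(x)\int_{|x|}^\infty\frac{dz}{w}
\le\int_{|x|}^y g'\,dz+\int_y^\infty\frac{dz}{w}
\le g(y)+\int_y^\infty\frac{dz}{w}
\le2\int_y^\infty\frac{dz}{w}.
$$
That is, $J(x)\le2(\jb{x}/\jb{y})^{d-2}$. Together with \eqref{size}, this
bounds the left side of \eqref{key} by $3\jb{y}/\jb{x}$. A weighted
geometric mean of this bound and the case $s=d-1$ gives \eqref{key}.
\end{proof}

\section{Homogeneous kernels}

We recall two classical inequalities, with their proofs. For
$1\le p<\infty$ and $\theta\in\R$ put
$$
\|f\|_{p,\theta}
=\Big(\int_\R\big|\jb{x}^\theta f(x)\big|^p\frac{dx}{\jb{x}}\Big)^{1/p}.
$$
Then $\|\cdot\|_{p,d/p}$ is the norm of $L^p(\mu)$, and
$\|\cdot\|_{p,1/p}$ is that of $L^p(dx)$.

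\begin{lemma}[{cf.\ \cite[Theorem 319]{HLP}}]\label{hardy}
Let $K\ge0$ be homogeneous of degree $-1$ on $(0,\infty)^2$, with
$\int_0^\infty K(1,t)t^{-\theta}dt<\infty$. Then the operator
$f\mapsto\int_\R K(\jb{x},\jb{y})f(y)\,dy$ is bounded for
$\|\cdot\|_{p,\theta}$, $1\le p<\infty$.
\end{lemma}

\begin{proof}
Let $\phi(b)=|f(b-1)|+|f(1-b)|$ for $b\ge1$ and $\phi(b)=0$ for $b<1$.
Apply Minkowski's inequality in $L^p(da/a)$ to
$$
a^\theta\int_0^\infty K(a,b)\phi(b)\,db
=\int_0^\infty K(1,t)t^{-\theta}\,(at)^\theta\phi(at)\,dt .
\qedhere
$$
\end{proof}

Let $H$ be the Hilbert transform, with kernel $1/(\pi(y-x))$. The function
$e_\lambda(x)=e^{-\lambda|x|}/(2\lambda)$ is the tempered fundamental
solution of $\lambda^2-\partial_x^2$, and the analogue of \eqref{spectral}
in $L^2(dx)$ is
\begin{equation}\label{flat}
Hf=\frac2\pi\int_0^\infty e_\lambda'*f\,d\lambda .
\end{equation}
The next lemma is due to Hardy and Littlewood \cite{HL}, and the argument
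is that of Stein \cite{St}.

\begin{lemma}\label{hilbert}
If $1<p<\infty$ and $0<\theta<1$, then
$\|Hf\|_{p,\theta}\le C\|f\|_{p,\theta}$ for $f\in C_c(\R)$.
\end{lemma}

\begin{proof}
Put $\gamma=\theta-1/p$. By the theorem of M.~Riesz,
$\jb{x}^{-\gamma}H\jb{x}^{\gamma}$ is bounded for $\|\cdot\|_{p,\theta}$.
Since $|x-y|\ge|\jb{x}-\jb{y}|$, its difference from $H$ has kernel at most
$K(\jb{x},\jb{y})$ in modulus, where $K(a,b)=|1-(b/a)^\gamma|/|a-b|$.
Lemma~\ref{hardy} applies, because $|t^{-\theta}-t^{-1/p}|/|1-t|$ is
integrable on $(0,\infty)$.
\end{proof}

\section{The Riesz transform}

\subsection{Comparison with the Hilbert transform}

\begin{proposition}\label{compare}
Let $s$ be admissible, $0<\epsilon<1/2$ and $\rho(x)=\jb{x}^{s+\epsilon}$.
Then for $1\le p<\infty$ and $f\in C_c(\R)$
$$
\|\rho Rf-H(\rho f)\|_{p,\epsilon}\le C\|\rho f\|_{p,\epsilon}.
$$
\end{proposition}

\begin{proof}
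Let $u=(L+\lambda^2)^{-1}f$ and $\beta=\rho'-\rho w'/w$. The equation for
$u$ reads $(\rho u')'=\beta u'+\lambda^2\rho u-\rho f$. Differentiating
once more, in the sense of distributions, we get
$$
(\lambda^2-\partial_x^2)(\rho u')=(\rho f-\beta u')'-\lambda^2\rho'u .
$$
By Lemma~\ref{bound}, $u$ and $u'$ decay exponentially. We may therefore
convolve with $e_\lambda$, and we obtain
\begin{equation}\label{identity}
\rho u'-e_\lambda'*(\rho f)
=-e_\lambda'*(\beta u')-\lambda^2e_\lambda*(\rho'u).
\end{equation}
Now $|e_\lambda'|=\lambda e_\lambda=\frac12e^{-\lambda|x|}$ and
$|\beta|+|\rho'|\le C\rho/\jb{x}$. So the modulus of \eqref{identity} at
$x$ is at most
\begin{multline*}
C\int e^{-\lambda|x-z|}\rho(z)\big(|u'(z)|+\lambda|u(z)|\big)
\frac{dz}{\jb{z}}\\
\le C\iint e^{-c\lambda(|x-z|+|z-y|)}
\Big(\frac{\jb{z}}{\jb{y}}\Big)^{\epsilon}|\rho f|(y)\,dy\,
\frac{dz}{\jb{z}},
\end{multline*}
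where we used Lemma~\ref{bound}. Integrate over $1/n\le\lambda\le n$, and
let $n\to\infty$ along a sequence for which \eqref{spectral} and
\eqref{flat} converge almost everywhere. With $r=\jb{z}$ we find
\begin{gather*}
|\rho Rf-H(\rho f)|(x)\le C\int K(\jb{x},\jb{y})\,|\rho f|(y)\,dy,\\
K(a,b)=\int_0^\infty\frac{(r/b)^\epsilon}{|a-r|+|r-b|}\,\frac{dr}{r}.
\end{gather*}

The kernel $K$ is homogeneous of degree $-1$, so it remains to check the
hypothesis of Lemma~\ref{hardy} with $\theta=\epsilon$. Fix
$\eta\in(\epsilon,2\epsilon)$. Substituting $t=r\tau$ and using
$A+B\ge A^\eta B^{1-\eta}$, we have
\begin{align*}
\int_0^\infty K(1,t)t^{-\epsilon}dt
&=\int_0^\infty\!\!\int_0^\infty
\frac{r^{-\epsilon}\tau^{-2\epsilon}}{|1-r|+r|1-\tau|}\,d\tau\,dr\\
&\le\int_0^\infty\frac{r^{\eta-\epsilon-1}}{|1-r|^{\eta}}\,dr
\int_0^\infty\frac{\tau^{-2\epsilon}}{|1-\tau|^{1-\eta}}\,d\tau .
\end{align*}
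Both integrals converge, since $0<\epsilon<\eta<2\epsilon<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}: boundedness}\label{positive}
The case $p=2$ holds because $R$ is an isometry. In all the other cases
listed in the theorem, $1<p<\infty$ and
$$
\min(1,d-1)<d/p<d .
$$
The intervals $(s,s+1)$ with $s$ admissible cover this range. So we can
write $d/p=s+2\epsilon$ with $s$ admissible and $0<\epsilon<1/2$. For
$\rho=\jb{x}^{s+\epsilon}$ and $f\in C_c(\R)$, Proposition~\ref{compare}
and Lemma~\ref{hilbert} give
$$
\|Rf\|_{L^p(\mu)}=\|\rho Rf\|_{p,\epsilon}
\le C\|\rho f\|_{p,\epsilon}=C\|f\|_{L^p(\mu)} .
$$
By density and Fatou's lemma this extends to $L^2(\mu)\cap L^p(\mu)$.
\qed

\subsection{Proof of Theorem~\ref{main}: unboundedness}\label{negative}
Suppose first that $R$ is bounded on $L^1(\mu)$. Apply
Proposition~\ref{compare} with $p=1$, $s=d-1$ and $\epsilon=1/4$. All our
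weights are comparable to $1$ on $[-2,2]$, so we obtain
$\int_1^2|H\phi|\,dx\le C\int|\phi|\,dx$ for continuous $\phi$ supported in
$[-1,1]$. This is false: if $\phi\ge0$ has integral $1$ and is supported in
$[1-\delta,1]$, the left side is at least $\pi^{-1}\log(1/\delta)$.

For the remaining exponents let $h(x)=\int_0^xdz/w(z)$, so that $wh'=1$.
Choose an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and for
$N\ge1$ put
$$
\chi_N(x)=\chi(x/N),\qquad u_N=h\chi_N\in\Dom L,\qquad f_N=L^{1/2}u_N .
$$
Then
\begin{equation}\label{test}
Rf_N=u_N'=1/w\quad\text{on }[-N,N].
\end{equation}
The function $Lu_N=hL\chi_N-2\chi_N'/w$ is supported where
$N\le|x|\le2N$. There $|h|\le2h(N)$, $1/w\le h(N)/N$ and
$|L\chi_N|\le CN^{-2}$. Hence, in the norm of $L^q(\mu)$ with
$1\le q\le\infty$,
$$
\|u_N\|_q+N^2\|Lu_N\|_q\le Ch(N)N^{d/q}.
$$
By the contraction property in Lemma~\ref{mono},
$$
\|L(L+\lambda^2)^{-1}u_N\|_q
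\le\min\big(2\|u_N\|_q,\ \lambda^{-2}\|Lu_N\|_q\big).
$$
Integrating this in $\lambda$ and using \eqref{spectral}, we get
\begin{equation}\label{fN}
\|f_N\|_q\le Ch(N)N^{d/q-1}.
\end{equation}
In particular $\|f_N\|_\infty\le Ch(N)/N\to0$, so by \eqref{test} $R$ is
not bounded on $L^\infty$.

Finally, let $p\in(1,\infty)$ lie outside the range of the theorem. For
large $N$, $h(N)$ is comparable to $1$, $\log N$ or $N^{2-d}$ according as
$d>2$, $d=2$ or $d<2$. In each case \eqref{fN} shows that $(f_N)$ is
bounded in $L^p(\mu)$. Since $f_N\to0$ uniformly, it follows that
$f_N\to0$ weakly in $L^p(\mu)$. If $R$ were bounded on $L^p(\mu)$, then
$Rf_N\to0$ weakly as well. But $\int_0^1Rf_N\,d\mu=1$ for all $N$ by
\eqref{test}.
\qed

\section{Generalizations}

Theorem 5.6 of \cite{HS} also covers the Dirichlet problem on a ray. This
case follows from the same proof.

\begin{corollary}
Let $L_D$ be the operator $-\partial_r^2-\frac{d-1}{r}\partial_r$ on
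$L^2((1,\infty),r^{d-1}dr)$ with the Dirichlet condition at $r=1$. Then
$\nabla L_D^{-1/2}$ is bounded on $L^p((1,\infty),r^{d-1}dr)$ exactly for
the exponents listed in Theorem~\ref{main}.
\end{corollary}

\begin{proof}
With $r=\jb{x}$, odd extension identifies $L_D$ with the restriction of $L$
to odd functions, and $R$ maps odd functions to even ones. So boundedness
follows from Theorem~\ref{main}. In Section~\ref{negative} the functions
$f_N$ are odd. The function $\phi$ used for $p=1$ may be replaced by its
odd extension, which changes $H\phi$ on $(1,2)$ by at most $1/\pi$.
\end{proof}

\begin{remark}
In Section~\ref{positive} the number $d/p$ can be replaced by any $\sigma$
with $\min(1,d-1)<\sigma<d$. Thus $\|Rf\|_{p,\sigma}\le C\|f\|_{p,\sigma}$
for $f\in C_c(\R)$, all such $\sigma$ and all $1<p<\infty$. The thresholds
in Theorem~\ref{main} are the values of $p$ at which $d/p$ leaves this
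fixed interval.
\end{remark}

\begin{remark}
Since the resolvent was never computed, the exact form of $w$ is not
needed. The proof of Theorem~\ref{main} holds, with other constants, for
every locally Lipschitz weight such that
$c\jb{x}^{d-1}\le w\le C\jb{x}^{d-1}$ and $|w'|\le C\jb{x}^{d-2}$. Indeed,
this class is invariant under reflection, and the monotonicity of $w$ in
$|x|$ was used only in inequalities which tolerate a constant factor.
\end{remark}

\end{document}
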